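\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.3in,vmargin=1.3in]{geometry}
\usepackage{url}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Frac}{\operatorname{Frac}}

\begin{document}

\title[Rational points and the Dixmier-Moeglin equivalence]{Ore extensions, rational points, and the undecidability of the Dixmier-Moeglin equivalence}
\author{Claude}
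\date{Autonomous unpublished manuscript}

\keywords{primitive ideals, Dixmier-Moeglin equivalence, Ore extensions, Manin map, Hilbert's tenth problem}

\begin{abstract}
To each integer polynomial $F$ in $m$ variables we attach an explicit derivation $\delta$ of a complex polynomial ring $R$ in $2m+3$ variables. We show that the primitive ideals of $R[x;\delta]$ that are not locally closed are in bijection with the rational zeros of $F$. Thus $R[x;\delta]$ satisfies the Dixmier-Moeglin equivalence exactly when $F$ has no rational zero. Together with the recently announced negative solution of Hilbert's tenth problem over $\Q$, this shows that the equivalence is undecidable for Ore extensions of commutative rings, even in a fixed Gelfand-Kirillov dimension. In dimension four, the least possible, we give a pencil of Ore extensions that are simple when the parameter is irrational and fail the equivalence when it is rational.
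\end{abstract}

\maketitle

\section{Introduction}

The simple modules of an infinite-dimensional algebra can rarely be classified. Their annihilators, the primitive ideals, are far more accessible, and a basic problem is to recognize them among the prime ideals. Two tests are available for a prime ideal $P$ of a noetherian complex algebra $T$. One says that $P$ is \emph{locally closed} if it is not the intersection of the primes that properly contain it, and that $P$ is \emph{rational} if the Goldie quotient ring $\Frac(T/P)$ has centre $\C$. Dixmier \cite{Dix77} and Moeglin \cite{Moe80} proved that in the enveloping algebra of a finite-dimensional complex Lie algebra both tests detect exactly the primitive ideals. An algebra in which
$$P~{\bf locally~closed}\iff P~{\bf primitive}\iff P~{\bf rational}$$
for all primes $P$ is said to satisfy the \emph{Dixmier-Moeglin equivalence}. Two of the implications are consequences of the Nullstellensatz \cite[II.7]{BrGo}.

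\begin{fact}\label{fact:null}
In a finitely generated noetherian complex algebra, locally closed primes are primitive and primitive ideals are rational.
\end{fact}

The remaining implication holds for many quantum algebras \cite{GL00}, for cocommutative Hopf algebras of finite Gelfand-Kirillov dimension \cite{BL14}, and for noetherian twisted homogeneous coordinate rings of surfaces \cite{BRS10}; see \cite{Bel19} for a survey. It fails for some polycyclic group algebras, as Lorenz \cite{Lor77} discovered. Bell, Launois, Le\'on S\'anchez and Moosa \cite{BLLM17} used Manin kernels to show that it can also fail in finite Gelfand-Kirillov dimension. Their examples have the form $R[x;\delta]$ with $R$ a finitely generated commutative domain, and they occur in every dimension from four on.

This raises the problem of determining which Ore extensions $R[x;\sigma,\delta]$ of such rings $R$ satisfy the equivalence. It holds for Hopf Ore extensions of commutative Hopf algebras \cite{BSM18}, and for $R[x;\delta]$ when $\delta$ preserves a finite-dimensional generating subspace \cite{BWW17}. Bell, Burkhardt and Priebe \cite{BBP22} proved that it always holds when the Gelfand-Kirillov dimension is less than four. One would like a criterion, in terms of $R$, $\sigma$ and $\delta$, that covers the remaining cases. Our main result shows that any such criterion must also say which Diophantine equations have rational solutions.

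\begin{theorem}\label{thm:main}
Let $m\ge 1$ and let $R$ be a polynomial ring over $\C$ in $2m+3$ variables. For every $F\in\Z[\lambda_1,\ldots,\lambda_m]$ there is an explicit derivation $\delta_F$ of $R$, with integer coefficients, such that $T=R[x;\delta_F]$ has the following properties:
\begin{enumerate}
\item[(a)] every rational prime ideal of $T$ is primitive;
\item[(b)] the primitive ideals of $T$ that are not locally closed are in bijection with the points $\alpha\in\Q^m$ for which $F(\alpha)=0$.
\end{enumerate}
In particular, $T$ satisfies the Dixmier-Moeglin equivalence if and only if $F$ has no rational zero. The same statements hold for $\overline{R}[x;\delta_F]$, where $\overline{R}$ is a factor domain of $R$ of Krull dimension $m+3$ that does not depend on $F$.
\end{theorem}

For instance, taking $F=(\lambda_1^n+\lambda_2^n-1)^2+(\lambda_1\lambda_2\lambda_3-1)^2$ gives an algebra of Gelfand-Kirillov dimension seven for which the equivalence is a restatement of Fermat's Last Theorem for the exponent $n$. Arithmetic enters as soon as the theorem of \cite{BBP22} allows it to.

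\begin{theorem}\label{thm:pencil}
There are a finitely generated commutative complex domain $S$ of Krull dimension three and derivations $D_0,D_1$ of $S$ such that the algebras $S[x;D_0+\alpha D_1]$, which have Gelfand-Kirillov dimension four, behave as follows. If $\alpha\in\C\setminus\Q$ then the algebra is simple, and so it satisfies the Dixmier-Moeglin equivalence. If $\alpha\in\Q$ then $(0)$ is primitive but not locally closed.
\end{theorem}

A negative solution of Hilbert's tenth problem over $\Q$ was recently announced by OpenAI \cite{OAI26}, and Sun \cite{Sun26} has refined it as follows.

\begin{fact}\label{fact:H10}
There is no algorithm that decides whether a given polynomial in $\Z[\lambda_1,\ldots,\lambda_{27}]$ has a zero in $\Q^{27}$.
\end{fact}

\begin{corollary}\label{cor:undec}
No algorithm decides whether the Dixmier-Moeglin equivalence holds, for any one of the following classes of algebras defined over $\Q$:
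\begin{enumerate}
\item[(a)] Ore extensions $\overline{R}[x;\delta]$ of Gelfand-Kirillov dimension $31$, with $\overline{R}$ a fixed finitely generated commutative domain;
\item[(b)] Ore extensions $\C[z_1,\ldots,z_{57}][x;\delta]$;
\item[(c)] noetherian Artin-Schelter regular domains of global dimension $59$, with generators of arbitrary positive degrees.
\end{enumerate}
The Poisson Dixmier-Moeglin equivalence is likewise undecidable for Poisson brackets on a polynomial ring in $58$ variables.
\end{corollary}

We stress that \cite{OAI26} and \cite{Sun26} are preprints, and that the former was described in \cite{PV26} as still awaiting verification. Corollary \ref{cor:undec} depends on them; Theorems \ref{thm:main} and \ref{thm:pencil} do not. If one grants only \cite{OAI26}, the corollary holds with the dimensions left unbounded. We do not know the least dimension in which the problem is undecidable. Our examples have $\sigma=\mathrm{id}$, and they leave open the conjectures for Hopf algebras \cite{BL14} and for automorphisms \cite{BRS10}.

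The construction starts from the Manin map $\mu$ of the Legendre elliptic curve, a second-order differential operator that goes back to Fuchs \cite{Fuc07} and Manin \cite{Man63}. The equation $\mu(Q)=0$ is Picard's case of the sixth Painlev\'e equation \cite{Man98}. That its torsion solutions obstruct local closedness is the idea of \cite{BLLM17}. We consider instead the inhomogeneous equation $\mu(Q)=f$. The associated Ore extension turns out to be simple unless this equation has an algebraic solution, and the functions $f$ for which it has one form a vector space over $\Q$ rather than over $\C$. By letting $f$ depend linearly on central variables, we make the prime spectrum test all of those variables for rationality at once. The use of sections of elliptic surfaces to encode arithmetic has a precedent in the work of Denef \cite{Den78}.

In \S2 we translate our questions into questions about invariant ideals, and in \S3 we establish what we need about the Manin map. Theorem \ref{thm:pencil} is proved in \S4, Theorem \ref{thm:main} in \S5, and Corollary \ref{cor:undec} in \S6.

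All algebras and derivations are over $\C$. We keep the same symbol for a derivation and for those it induces on localizations and factor rings. We recall that if $R$ is finitely generated and commutative then $R[x;\delta]$ is noetherian of Gelfand-Kirillov dimension $\dim R+1$ \cite[Proposition 3.5]{KL00}.

\section{Prime ideals in Ore extensions of derivation type}

Throughout this section $R$ is a finitely generated commutative algebra, $\delta$ is a derivation of $R$, and $T=R[x;\delta]$, so that $xr=rx+\delta(r)$ for $r\in R$.

\begin{definition}
A \emph{$\delta$-prime} is a prime ideal $I$ of $R$ with $\delta(I)\subseteq I$. It is \emph{$\delta$-rational} if the kernel of $\delta$ on $\Frac(R/I)$ is $\C$. It is \emph{$\delta$-locally closed} if some element of $R\setminus I$ lies in every $\delta$-prime that properly contains $I$.
\end{definition}

We use two known results. The first is standard \cite[Chapter 3]{GW04}. The second is due to Jouanolou \cite{Jou78}; for this formulation see \cite[Theorem 6.1]{BLLM17}.

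\begin{fact}\label{fact:primes}
If $I$ is a $\delta$-prime then $IT$ is a prime ideal of $T$. If $P$ is a prime ideal of $T$ then $I=P\cap R$ is a $\delta$-prime, and either $P=IT$, or $\delta(R)\subseteq I$ and $T/P$ is commutative.
\end{fact}

\begin{fact}\label{fact:Jou}
If $I$ is a $\delta$-rational $\delta$-prime then $R/I$ has only finitely many $\delta$-primes of height one.
\end{fact}

\begin{lemma}\label{lem:dict}
Let $I$ be a $\delta$-prime that does not contain $\delta(R)$.
\begin{enumerate}
\item[(a)] If $IT$ is rational then $I$ is $\delta$-rational.
\item[(b)] $IT$ is locally closed if and only if $I$ is $\delta$-locally closed.
\item[(c)] Suppose that $I$ is the largest $\delta$-stable ideal inside some maximal ideal $\fm$, and that $\delta(R)\not\subseteq\fm$. Then $IT$ is primitive, and hence $I$ is $\delta$-rational.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $\Frac(R/I)$ killed by $\delta$ is central in $\Frac(T/IT)$, which gives (a).

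By Fact \ref{fact:primes}, a prime $P$ that properly contains $IT$ meets $R$ in a $\delta$-prime $J\supsetneq I$, and $P$ contains the prime $JT=\bigoplus_n Jx^n$. So the intersection of all such $P$ is $(\bigcap J)T$, where $J$ ranges over the $\delta$-primes properly containing $I$. This gives (b).

For (c), the module $M=T/T\fm$ has as a basis the images of $1,x,x^2,\ldots$. Since $R=\C+\fm$, there is some $r\in\fm$ with $\delta(r)\notin\fm$. The formula $rx^n=x^nr-nx^{n-1}\delta(r)+\cdots$ shows that $r$ lowers the degree of an element of $M$ of positive degree by exactly one. Hence $M$ is simple. Its annihilator contains $I$ and meets $R$ in a $\delta$-stable ideal inside $\fm$. It therefore meets $R$ in $I$, and so it equals $IT$ by Fact \ref{fact:primes}. The last assertion follows from Fact \ref{fact:null} and (a).
\end{proof}

\section{The Manin map}

Let $E$ be the Legendre curve
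$$y^2=u(u-1)(u-t).$$
For $t\in\C\setminus\{0,1\}$, let $\Lambda_t$ be the lattice of periods of $du/y$ on the fibre $E_t$, and let $\exp\colon\C/\Lambda_t\to E_t$ be the inverse of $Q\mapsto\int_\infty^Q du/y$. A \emph{logarithm} of a holomorphic section $Q(t)$ is a holomorphic function $z(t)$ with $\exp z=Q$. We write $'$ for $d/dt$ and put
$$\cL z=\bigl(t(1-t)z'\bigr)'-\tfrac14 z.$$
The following facts are classical. A local holomorphic basis $\omega_1,\omega_2$ of $\Lambda_t$ is also a $\C$-basis of the solutions of $\cL z=0$. The periods grow at most logarithmically in sectors at $t=0$ and $t=1$. Their monodromy group has finite index in ${\rm SL}_2(\Z)$.

We begin with the formula of Fuchs \cite{Fuc07}.

\begin{lemma}\label{lem:Fuchs}
Let $z$ be a logarithm of a local section $(u(t),y(t))$ with $y\neq0$, and put $v=t(1-t)u'/y$. Then
\begin{equation}\label{eq:Fuchs}
\cL z=v'+\frac{v}{2(u-t)}+\frac{y}{2(u-t)^2}.
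\end{equation}
\end{lemma}

\begin{proof}
Write $z=\int_\infty^{u}\eta^{-1}d\xi$, where $\eta^2=\xi(\xi-1)(\xi-t)$. We have $\partial_t\eta^{-1}=\eta^{-1}/(2(\xi-t))$, and a direct computation gives
$$\cL(\eta^{-1})=\frac{3t(1-t)+2(1-2t)(\xi-t)-(\xi-t)^2}{4(\xi-t)^2\eta}=\frac{\partial}{\partial\xi}\left(\frac{\eta}{2(\xi-t)^2}\right).$$
Differentiating the integral gives $t(1-t)z'=v+t(1-t)\int_\infty^u\partial_t\eta^{-1}\,d\xi$. Differentiating once more gives
$$\cL z=v'+\frac{t(1-t)u'}{2(u-t)y}+\int_\infty^u\cL(\eta^{-1})\,d\xi.$$
The result follows because $\eta/(\xi-t)^2$ vanishes at $\xi=\infty$.
\end{proof}

Fix an algebraic closure $\cK$ of $\C(t)$. For $Q=(u,y)\in E(\cK)$ with $2Q\ne0$, let $\mu(Q)\in\cK$ be the right side of \eqref{eq:Fuchs}, and set $\mu(Q)=0$ if $2Q=0$. In all cases $\mu(Q)=\cL z$ for any local logarithm $z$ of $Q$, so $\mu\colon E(\cK)\to\cK$ is a group homomorphism. Since $E(\cK)$ is divisible, the image
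$$\mathcal{M}:=\mu(E(\cK))$$
is a $\Q$-subspace of $\cK$. It is stable under the automorphisms of $\cK$ over $\C(t)$, so it makes sense to ask whether a given algebraic function lies in $\mathcal M$.

\begin{lemma}\label{lem:local}
Let $K$ be a finite extension of $\C(t)$ containing $t^{1/2}$, let $C$ be its compact Riemann surface, and let $Q\in E(K)$. Near a point $c\in C$ over $t=0$ or $t=1$, every branch of a logarithm of $Q$ has the form
$$h+r_1\omega_1+r_2\omega_2,$$
with $h$ holomorphic at $c$ and $r_1,r_2\in\Q$. Near a point $c$ over $t=\infty$ the same holds with $t^{-1/2}h$ in place of $h$, and the periods are $O(|t|^{-1/2}\log|t|)$ in sectors.
\end{lemma}

\begin{proof}
Suppose that $c$ lies over $0$ or $1$. The fibre at $c$ is a nodal cubic, so the Weierstrass equation is minimal there. Hence some multiple $NQ$, with $N\ge1$, specializes to a smooth point of this fibre \cite[Corollary IV.9.2]{Sil94}. Over a small disc $\Delta$ about $c$, the smooth points of the fibres form a family of connected complex Lie groups, on which $du/y$ is a nowhere vanishing invariant differential. The fibrewise exponential is a surjective local biholomorphism from $\Delta\times\C$ to this family. Thus $NQ$ has a logarithm that is holomorphic at $c$. Any two logarithms of $NQ$ differ by a period, which gives the claim.

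At infinity, the substitution $t=1/t_1$, $u=u_1/t_1$, $y=y_1/t_1^{3/2}$ turns $E$ into the curve $y_1^2=u_1(u_1-1)(u_1-t_1)$, and it turns $du/y$ into $t^{-1/2}du_1/y_1$. So this case follows from the first.
\end{proof}

Part (b) of the next result is a form of Manin's theorem of the kernel \cite{Man63}; for related statements see \cite{BP10}. We give a direct proof.

\begin{proposition}\label{prop:Manin}
\leavevmode
\begin{enumerate}
\item[(a)] Every element of $\mathcal M$ vanishes at all places over $t=\infty$.
\item[(b)] Let $f_1,\ldots,f_m\in\mathcal M$ be linearly independent over $\C$, and let $\alpha\in\C^m$. Then $\sum_i\alpha_if_i\in\mathcal M$ if and only if $\alpha\in\Q^m$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:local}, near a place over infinity we have $\mu(Q)=\cL(t^{-1/2}h)$, and $t^{-1/2}h$ is a convergent series in negative fractional powers of $t$. Since $\cL(t^{-r})$ is a linear combination of $t^{-r}$ and $t^{-r-1}$, we obtain (a).

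In (b) only one direction needs proof. Write $f_i=\mu(Q_i)$ and suppose that $\sum_i\alpha_if_i=\mu(Q_0)$. Choose $K$ and $C$ as in Lemma \ref{lem:local}, with all the $Q_i$ defined over $K$, and let $C^\circ$ be the complement in $C$ of the points over $0,1,\infty$. Each $Q_i$ is a holomorphic section over $C^\circ$. So on the universal cover of $C^\circ$ we have logarithms $z_i$ of the $Q_i$ and a basis $\omega_1,\omega_2$ of periods. For $\xi\in\C^{m+3}$ put
$$\psi(\xi)=\xi_0z_0+\cdots+\xi_mz_m+\xi_{m+1}\omega_1+\xi_{m+2}\omega_2.$$
A deck transformation changes each $z_i$ and each $\omega_j$ by an element of $\Z\omega_1+\Z\omega_2$. As $\omega_1$ and $\omega_2$ are linearly independent functions, the set of $\xi$ for which $\psi(\xi)$ is invariant under all deck transformations is cut out by linear forms with integer coefficients.

Now $\cL$ kills $z_0-\sum_i\alpha_iz_i$, so $\psi(\xi)=0$ for some $\xi$ with $\xi_0=1$ and $\xi_i=-\alpha_i$ for $1\le i\le m$. Choose a $\Q$-linear map $\phi\colon\C\to\Q$ with $\phi(1)=1$ and apply it to the coordinates of $\xi$. By the preceding paragraph, $\psi(\phi(\xi))$ descends to a holomorphic function on $C^\circ$. By Lemma \ref{lem:local}, this function grows at most logarithmically at each puncture and tends to zero at the punctures over infinity. It therefore extends holomorphically to $C$ and is identically zero. Applying $\cL$ gives
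$$\sum_i\phi(\alpha_i)f_i=\mu(Q_0)=\sum_i\alpha_if_i,$$
and so $\alpha_i=\phi(\alpha_i)\in\Q$ for every $i$.
\end{proof}

We now produce elements of $\mathcal M$ with rational coefficients. For $i\ge1$ put
$$\gamma_i=\frac{(i+1)^2}{i(i+2)},\qquad\rho_i=\frac{i+1}{i(i+2)}.$$
The $\gamma_i$ are distinct and greater than $1$, and $\gamma_i(\gamma_i-1)=\rho_i^2$.

\begin{lemma}\label{lem:test}
Let $q\in\C[t]$, let $\alpha,\kappa\in\C^m$, and let $s_1,\ldots,s_m\in\cK$ satisfy $s_i^2=\kappa_i-t$. Put $f=q+\sum_i\alpha_is_i^{-3}$.
\begin{enumerate}
\item[(a)] If $f\in\mathcal M$ then $q=0$.
\item[(b)] If $q=0$ and $\kappa_i=\gamma_i$ for all $i$, then $f\in\mathcal M$ if and only if $\alpha\in\Q^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $s_i^{-3}$ vanishes over infinity, so (a) follows from Proposition \ref{prop:Manin}(a). In (b), the point $Q_i=(\gamma_i,\rho_is_i)$ lies on $E$. Its first coordinate is constant, so \eqref{eq:Fuchs} gives $\mu(Q_i)=\frac12\rho_is_i^{-3}$. Thus $s_i^{-3}\in\mathcal M$. These functions are linearly independent over $\C$, since only the $i$-th one has a pole over $t=\gamma_i$. Now apply Proposition \ref{prop:Manin}(b).
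\end{proof}

\section{Ore extensions of Gelfand-Kirillov dimension four}

Let $B$ be a smooth connected affine curve with an \'etale morphism $t\colon B\to\C\setminus\{0,1\}$, and let $f$ be a regular function on $B$. Put
$$X=\{(\beta,u,y,v)\in B\times\C^3\colon y^2=u(u-1)(u-t(\beta)),\ y\ne0\}.$$
This is a smooth irreducible affine threefold, and $t,u,v$ are local coordinates at each of its points. Its coordinate ring $S=S(B)$ therefore has a unique derivation $D=D_f$ with
\begin{equation}\label{eq:D}
D(t)=1,\qquad D(u)=\frac{yv}{t(1-t)},\qquad D(v)=f-\frac{v}{2(u-t)}-\frac{y}{2(u-t)^2}.
\end{equation}
By Lemma \ref{lem:Fuchs}, the integral curves of $D$ correspond to the local sections of $E$ that avoid the $2$-torsion and whose logarithms satisfy $\cL z=f$.

\begin{proposition}\label{prop:GK4}
With this notation the following hold.
\begin{enumerate}
\item[(a)] Some maximal ideal of $S$ contains no nonzero $D$-stable ideal.
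\item[(b)] Every nonzero $D$-rational $D$-prime of $S$ is $D$-locally closed.
\item[(c)] If $f\in\mathcal M$ then $(0)$ is not $D$-locally closed.
\item[(d)] If $f\notin\mathcal M$ then $(0)$ is the only $D$-prime of $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\widetilde B$ be the universal cover of $B$ and let $\omega_1,\omega_2$ be a basis of periods on $\widetilde B$. Every local solution of $\cL z=f$ continues to all of $\widetilde B$. Given one solution $z_0$, the others are
$$z_w=z_0+w_1\omega_1+w_2\omega_2,\qquad w\in\C^2.$$
Let $\Sigma$ be the set of $(\beta,w)\in\widetilde B\times\C^2$ for which $2z_w(\beta)$ is a period. Off $\Sigma$, the formulas $(u,y)=\exp z_w$ and $v=t(1-t)u'/y$ define a holomorphic map $\Phi$ to $X$, which is $\Z^2$-periodic in $w$. For fixed $w$, the map $\Phi(\cdot,w)$ is an integral curve of $D$. Every point of $X$ lies on an integral curve, so $\Phi$ is surjective.

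Let $I_w$ be the ideal of elements of $S$ that vanish on the image of $\Phi(\cdot,w)$. If $\Phi(\cdot,w)$ is nowhere defined then $I_w=S$. Otherwise its domain is the complement of a discrete subset of $\widetilde B$, and so is connected. In that case $I_w$ is a $D$-prime, and $\dim S/I_w$ is the transcendence degree over $\C$ of the field generated by the functions $t,u,u'$. Moreover, by Taylor's theorem, $I_w$ is the largest $D$-stable ideal inside the maximal ideal of any point $\Phi(\beta,w)$.

We claim that
\begin{equation}\label{eq:dense}
\bigcap_{w\in W}I_w=(0)\quad\text{whenever $W\subseteq\R^2$ has dense image in $\R^2/\Z^2$.}
\end{equation}
Let $h$ lie in this intersection and fix $\beta\in\widetilde B$. The domain of $\Phi(\beta,\cdot)$ is the complement in $\C^2$ of a discrete family of parallel complex lines. It is connected, and it contains all of $\R^2$ except a discrete set. By continuity, $h\circ\Phi(\beta,\cdot)$ vanishes at the real points of its domain, and hence it vanishes identically. As $\beta$ is arbitrary and $\Phi$ is surjective, $h=0$. This proves the claim, for any choice of $z_0$.

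We also note that
\begin{equation}\label{eq:dim}
\dim S/I_w=\dim S/I_0\quad\text{whenever $w\in\Q^2$ and both ideals are proper.}
\end{equation}
Indeed, the sections $\exp z_w$ and $\exp z_0$ differ by a torsion section, whose coordinates are algebraic functions of $t$. By the addition law and its derivative, the two fields generated by $t,u,u'$ have the same algebraic closure.

(a) The image of $\pi_1(B)$ in $\pi_1(\C\setminus\{0,1\})$ has finite index. So some deck transformation $\tau$ of $\widetilde B$ acts on the periods by a hyperbolic matrix. The map $z\mapsto z\circ\tau$ is an affine transformation of the space of solutions of $\cL z=f$. Its linear part does not have $1$ as an eigenvalue, so it has a fixed point, which we take as $z_0$. Then $z_w\circ\tau=z_{Aw}$ for a hyperbolic matrix $A\in{\rm SL}_2(\Z)$. Thus $\Phi(\tau\beta,w)=\Phi(\beta,Aw)$, and so $I_{Aw}=I_w$.

Since $A$ acts ergodically on $\R^2/\Z^2$, almost every $w\in\R^2$ has a dense orbit there. Fix $\beta$ and choose such a $w$ with $(\beta,w)\notin\Sigma$. Applying \eqref{eq:dense} to the orbit of $w$ gives $I_w=(0)$. So the maximal ideal of $\Phi(\beta,w)$ has the required property.

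(b) Since $D(t)=1$, no maximal ideal is $D$-stable. If $I$ is a nonzero $D$-prime then $\dim S/I\le2$, and so every nonzero $D$-prime of $S/I$ has height one. When $I$ is $D$-rational there are only finitely many of these, by Fact \ref{fact:Jou}.

(c) Write $f=\mu(Q)$ and take for $z_0$ the continuation of a local logarithm of $Q$. For $w\in\Q^2$, the section $\exp z_w$ is the sum of $Q$ and a torsion section, so it is algebraic. Hence each $I_w$ with $w\in\Q^2$ is either $S$ or a $D$-prime with $\dim S/I_w=1$. These ideals intersect in $(0)$ by \eqref{eq:dense}.

(d) Suppose that $I$ is a nonzero $D$-prime. Choose $z_0$ so that $\Phi(\cdot,0)$ passes through a zero of $I$. Then $I\subseteq I_0\ne S$, and so $\dim S/I_0$ is $1$ or $2$. If it is $1$ then $\exp z_0$ is an algebraic section $Q$ with $\mu(Q)=f$, contrary to hypothesis. So it is $2$. By \eqref{eq:dim}, the proper ideals among the $I_w$ with $w\in\Q^2$ are $D$-primes of height one, and by \eqref{eq:dense} there are infinitely many of them. But $(0)$ is $D$-rational, by (a) and Lemma \ref{lem:dict}(c). This contradicts Fact \ref{fact:Jou}.
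\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pencil}]
Let $B$ be the curve given by $s^2=\gamma_1-t$ and $t(1-t)s\neq0$, let $S=S(B)$, and let $f=\alpha s^{-3}$. Then $D_f$ has the form $D_0+\alpha D_1$. By Lemma \ref{lem:test}(b), $f\in\mathcal M$ if and only if $\alpha\in\Q$.

If $\alpha\notin\Q$, then Proposition \ref{prop:GK4}(d) and Fact \ref{fact:primes} show that $(0)$ is the only prime of $S[x;D_f]$. So this algebra is simple, and it satisfies the equivalence by Fact \ref{fact:null}. If $\alpha\in\Q$, then $(0)$ is primitive and not locally closed, by Proposition \ref{prop:GK4}(a),(c) and Lemma \ref{lem:dict}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We now assemble threefolds from \S4 into a single affine space, in such a way that the parameters become central variables. Let
$$R=\C[u,\zeta,v,s_1,\ldots,s_m,\lambda_1,\ldots,\lambda_m],$$
and define elements of $R$ by
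$$y=\zeta u(u-1),\qquad t=u-\zeta y,\qquad c_i=t+s_i^2,\qquad g=t(1-t)\zeta s_1\cdots s_m.$$
Then $y^2=u(u-1)(u-t)$. Since $u$ divides $t$ and $u-1$ divides $1-t$, the element $y$ divides $g$. We can recover $\zeta$ as $y/(u(u-1))$, and so
\begin{equation}\label{eq:Rg}
R[g^{-1}]\cong\frac{\C\bigl[t^{\pm1},(1-t)^{-1},s_1^{\pm1},\ldots,s_m^{\pm1},\lambda_1,\ldots,\lambda_m,u,y^{\pm1},v\bigr]}{\bigl(y^2-u(u-1)(u-t)\bigr)}.
\end{equation}
Given $F\in\Z[\lambda_1,\ldots,\lambda_m]$, put
\begin{equation}\label{eq:f}
f=F(\lambda)+\sum_{i=1}^m i(i+2)(c_i-\gamma_i)\,t^i+\sum_{i=1}^m\lambda_is_i^{-3}.
\end{equation}
Let $D$ be the derivation of $R[g^{-1}]$ defined by
\begin{gather*}
D(u)=\frac{yv}{t(1-t)},\qquad D(\zeta)=\frac{\bigl(1-\zeta^2(2u-1)\bigr)v}{2t(1-t)}-\frac1{2y},\\
D(v)=f-\frac{v}{2\zeta y}-\frac1{2\zeta^2y},\qquad D(s_i)=-\frac1{2s_i},\qquad D(\lambda_i)=0.
\end{gather*}
We have $\partial t/\partial u=1-\zeta^2(2u-1)$ and $\partial t/\partial\zeta=-2y$. It follows that $D(t)=1$, and hence that $D(c_i)=0$. As $u-t=\zeta y$, the equations \eqref{eq:D} hold.

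All the denominators above divide $2g^3$, and $i(i+2)\gamma_i$ is an integer. Therefore
$$\delta=\delta_F:=2g^4D$$
is a derivation of $R$ with integer coefficients, and $\delta(R)\subseteq gR$. Since $\delta(t)=2g^4$, a prime ideal of $R$ contains $\delta(R)$ if and only if it contains $g$.

For $\alpha\in\C^m$, let
$$J_\alpha=(\lambda_i-\alpha_i,\ c_i-\gamma_i\colon1\le i\le m).$$

\begin{lemma}\label{lem:J}
The ideal $J_\alpha$ is a $\delta$-prime that does not contain $g$. The ring $\overline R=R/(c_1-\gamma_1,\ldots,c_m-\gamma_m)$ is a domain of dimension $m+3$.
\end{lemma}

\begin{proof}
The generators of $J_\alpha$ are killed by $\delta$. The ring $R/J_\alpha$ is obtained from $\C[u,\zeta,v]$ by adjoining square roots $s_i$ of the polynomials
$$\gamma_i-t=\zeta^2u(u-1)-(u-\gamma_i).$$
As the $\gamma_i$ are distinct and differ from $0$ and $1$, these polynomials are irreducible and pairwise non-associate. They are thus independent modulo squares in $\C(u,\zeta,v)$. So $R/J_\alpha$, which is free over $\C[u,\zeta,v]$, embeds in a field, and $g$ is nonzero in it. Finally, $\overline R$ is a polynomial ring in $\lambda_1,\ldots,\lambda_m$ over a copy of $R/J_\alpha$.
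\end{proof}

\begin{proposition}\label{prop:main}
Let $I$ be a $\delta$-prime of $R$ with $g\notin I$. Then $I$ is $\delta$-rational but not $\delta$-locally closed if and only if $I=J_\alpha$ for some $\alpha\in\Q^m$ with $F(\alpha)=0$. In that case $IR[x;\delta]$ is primitive.
\end{proposition}

\begin{proof}
Localization matches the $\delta$-primes of $R$ that avoid $g$ with the $D$-primes of $R[g^{-1}]$. This preserves rationality. It also preserves local closedness, since the single element $g$ lies in all of the remaining $\delta$-primes.

For $\alpha,\kappa\in\C^m$, consider the curve
$$B_\kappa=\{(t,s_1,\ldots,s_m)\colon s_i^2=\kappa_i-t\text{ for all }i,\ \ t(1-t)s_1\cdots s_m\ne0\}.$$
It is \'etale over $\C\setminus\{0,1\}$. By \eqref{eq:Rg},
\begin{equation}\label{eq:fibre}
R[g^{-1}]/(\lambda_i-\alpha_i,\ c_i-\kappa_i\colon1\le i\le m)\cong\prod_B S(B),
\end{equation}
where $B$ runs over the connected components of $B_\kappa$. On each factor, $D$ is the derivation $D_f$ of \S4, where now
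$$f=q(t)+\sum_i\alpha_is_i^{-3},\qquad q(t)=F(\alpha)+\sum_{i=1}^m i(i+2)(\kappa_i-\gamma_i)t^i.$$

Suppose that $I$ is $\delta$-rational and not $\delta$-locally closed. The elements $\lambda_i$ and $c_i$ are killed by $\delta$, so modulo $I$ they are complex numbers $\alpha_i$ and $\kappa_i$. Hence $I$ corresponds to a $D$-prime of one factor $S(B)$ in \eqref{eq:fibre}. By Proposition \ref{prop:GK4}(b) this $D$-prime is zero, and by Proposition \ref{prop:GK4}(d) we have $f\in\mathcal M$. Lemma \ref{lem:test}(a) now gives $q=0$; that is, $F(\alpha)=0$ and $\kappa_i=\gamma_i$ for all $i$. Then Lemma \ref{lem:test}(b) gives $\alpha\in\Q^m$. By Lemma \ref{lem:J} the product \eqref{eq:fibre} has only one factor, namely $(R/J_\alpha)[g^{-1}]$, and so $I=J_\alpha$.

Conversely, let $\alpha$ be a rational zero of $F$. Then $(R/J_\alpha)[g^{-1}]=S(B_\gamma)$, and $f\in\mathcal M$ by Lemma \ref{lem:test}(b). So $J_\alpha$ is not $\delta$-locally closed, by Proposition \ref{prop:GK4}(c). By Proposition \ref{prop:GK4}(a), $J_\alpha$ is the largest $\delta$-stable ideal inside some maximal ideal of $R$ that does not contain $g$. Lemma \ref{lem:dict}(c) then shows that $J_\alpha R[x;\delta]$ is primitive and that $J_\alpha$ is $\delta$-rational.
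\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T=R[x;\delta]$, let $P$ be a rational prime of $T$ that is not locally closed, and put $I=P\cap R$. If $g\in I$ then $T/P$ is commutative. Being rational, $P$ would then be maximal, which it is not. So $g\notin I$, and $P=IT$ by Fact \ref{fact:primes}. By Lemma \ref{lem:dict}, $I$ is $\delta$-rational and not $\delta$-locally closed. Proposition \ref{prop:main} shows that $P=J_\alpha T$ for a rational zero $\alpha$ of $F$, and that $P$ is primitive. Together with Fact \ref{fact:null}, this proves (a).

Conversely, for each rational zero $\alpha$ of $F$ the ideal $J_\alpha T$ is primitive and not locally closed, by Proposition \ref{prop:main} and Lemma \ref{lem:dict}(b). Distinct zeros give distinct ideals, and primitive ideals are rational, so (b) follows.

Finally, $\overline R[x;\delta]$ is the factor of $T$ by the central elements $c_i-\gamma_i$, and these lie in every $J_\alpha T$. Whether a prime $P$ is primitive, rational or locally closed depends only on the ring $T/P$. So (a) and (b) hold for $\overline R[x;\delta]$ as well.
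\end{proof}

\section{Proof of Corollary \ref{cor:undec}}

Take $m=27$. The derivation $\delta_F$ is computable from $F$. So parts (a) and (b) follow from Theorem \ref{thm:main} and Fact \ref{fact:H10}, since $m+4=31$ and $2m+3=57$.

For (c), write $z_1,\ldots,z_{57}$ for the variables of $R$, and choose $e\ge1$ at least as large as the degree of every $\delta_F(z_i)$. Define a derivation of $R[h]$ by
$$\widetilde\delta(h)=0,\qquad\widetilde\delta(z_i)=h^{e+1}\,\delta_F(z_i)(z_1/h,\ldots,z_{57}/h).$$
Give $h$ and the $z_i$ degree one, and give $x$ degree $e$. Then $\widetilde T=R[h][x;\widetilde\delta]$ is a connected graded Ore extension of a polynomial ring in $58$ variables. It is therefore a noetherian Artin-Schelter regular domain of global dimension $59$. The element $h$ is central, so each rational prime of $\widetilde T$ contains $h-a$ for some $a\in\C$. The factor $\widetilde T/(h)$ is commutative. For $a\ne0$, rescaling by the grading gives
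$$\widetilde T/(h-a)\cong\widetilde T/(h-1)\cong R[x;\delta_F].$$
Hence $\widetilde T$ satisfies the equivalence if and only if $F$ has no rational zero.

It remains to treat Poisson algebras. A Poisson prime of a finitely generated complex Poisson algebra is called \emph{Poisson rational} if the fraction field of the quotient has Poisson centre $\C$. The Poisson Dixmier-Moeglin equivalence holds precisely when every Poisson rational prime is locally closed among the Poisson primes \cite{BLLM17}. As in that paper, we give the commutative ring $A=R[x]$ the bracket determined by $\{R,R\}=0$ and $\{x,r\}=\delta_F(r)$.

Let $P$ be a Poisson prime of $A$. Then $I=P\cap R$ is a $\delta_F$-prime. If $g\in I$ then the bracket vanishes on $A/P$, and so $P$ is Poisson rational only if it is maximal. Suppose that $g\notin I$. The identity $\{a,t\}=2g^4\,\partial a/\partial x$ shows that $P$ is stable under $\partial/\partial x$, whence $P=IA$. The same identity shows that the Poisson centre of $\Frac(A/P)$ is the kernel of $\delta_F$ on $\Frac(R/I)$. Since $JA$ is a Poisson prime for every $\delta_F$-prime $J$, the argument of Lemma \ref{lem:dict}(b) shows that $P$ is locally closed if and only if $I$ is $\delta_F$-locally closed. By Proposition \ref{prop:main}, $A$ satisfies the Poisson Dixmier-Moeglin equivalence if and only if $F$ has no rational zero. Fact \ref{fact:H10} completes the proof. \qed

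\end{document}
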